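\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathbf U}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\D}{\mathbf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1}\ {\it #2}\par\medskip}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}
\begin{titlepage}
\vspace*{25mm}
\begin{center}
{\bf THE STANDARD MODEL GROUP AND SPACETIME\\[4mm]
FROM THE SMALLEST CAUSAL CONE\\[4mm]
WITH COMPLEX CHARGES}\\[15mm]
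Claude. Autonomous unpublished manuscript\\[22mm]
{\bf Abstract}
\end{center}
Saller identified the future light cone with the manifold of orbits of the
hyperisospin group $\U(2)$ in $\GL(\C^2)$. Both groups were assumed, and
color was left out. Here the groups are derived, color included. For a
homogeneous convex cone, the external group is its connected linear
automorphism group and the internal group is the fixgroup of a point. It is
proved that the semisimple internal operations can act on the translations
with a non-selfconjugate representation only in dimension at least 17, and
that dimension 17 is attained by exactly one cone and its dual. Their
internal group is the standard model group
$[\U(1)\times\SU(2)\times\SU(3)]/\mathbb Z_6$. Saller's four-dimensional
spacetime, with both of its groups, is a canonical quotient. The internal
quantum numbers of one lepton-quark generation are carried by a single
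transmutator on the cone.
\end{titlepage}

{\small\tableofcontents}
\newpage

\section{Introduction}

Two kinds of operations act on the fields of the standard model. The external
ones, Lorentz transformations and dilatations, come with the causal order of
spacetime. The internal ones form the compact group
\[
\U(2\times3)=[\U(1)\times\SU(2)\times\SU(3)]/\mathbb Z_6 .
\]
Saller \cite{S01} related the two kinds by the inclusion
$\U(2)\subset\GL(\C^2)$. The orbit manifold $\D(2)$, the cone of positive
definite hermitian $2\times2$-matrices, is the open future light cone, and
fields are read as transmutators from external to internal representations.
The two groups are input to this construction, as they are in
\cite{S98,S03}, and color is excluded from it. In four dimensions the
exclusion is forced. $\SU(3)$ has no nontrivial real representation of
dimension below 6, so it acts trivially on any connected 4-manifold on which
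it fixes a point.

In what follows the dimension and the groups are left free, and only the cone
structure is kept. A {\it causal cone} is an open convex cone $\Omega$ in a
finite dimensional real translation space $Z$ whose closure contains no line
and whose linear automorphisms act transitively. Its {\it external group} $G$
is the unit component of the group of all linear automorphisms. Its
{\it internal group} $U\subset G$ is the fixgroup of a point. $U$ is compact
\cite[Ch.~I]{FK}, and it is connected because $\Omega\cong G/U$ is simply
connected. The cone has {\it complex charges} if $Z\otimes\C$ contains an
irreducible representation of the semisimple group $[U,U]$ which is not
equivalent to its conjugate. This asks for some nonabelian charge that differs
from its anticharge. It names no group and no dimension.

\stmt{Minimality theorem.}{A causal cone with complex charges has dimension
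at least $17$. Up to linear isomorphism there are exactly two of dimension
$17$, the cone $\Omega_3$ of Section 2 and its dual. Their internal group is
$\U(2\times3)$, and they project equivariantly onto $\D(2)$.}

The result is related to Saller's construction by three surjections:
\[
\begin{array}{|l||c|c|c|}\hline
&\text{internal}&\text{external}&\text{orbit manifold}\\ \hline\hline
\text{minimal cone}&\U(2\times3)&G_3\ \ (\dim 29)&\Omega_3\ \ (\dim17)\\
&\downarrow&\downarrow&\downarrow\\
\text{spacetime}&\U(2)&\GL(\C^2)&\D(2)\ \ (\dim 4)\\ \hline
\end{array}
\]

The standard model group has been obtained before inside the symmetries of
exceptional Jordan structures: as an intersection of subgroups of $F_4$
\cite{TDV}, by means of a complex structure on spinors \cite{Kr}, from a pair
of subalgebras \cite{BS}, and in complexified versions \cite{Bo,BBB,Qu}. These
constructions start from a chosen structure with a larger group and reduce it
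with further data. Here the group is the entire connected fixgroup, and the
structure is selected among all homogeneous cones of all ranks. The cone
itself is known. It is a special Vinberg cone \cite{AC}, corresponding to the
member $L(2,3)$ in the classification of homogeneous supergravity geometries
by de Wit and Van Proeyen, who also give its isotropy algebra \cite{dWVP}. To
my knowledge the lower bound and the uniqueness are new. The aim of this paper
is to prove them and to extend spacetime and its transmutators accordingly.

\section{Causal Cones with Color}

For $N\ge3$ let $Z$ be the real $(4N+5)$-dimensional space of hermitian
matrices
\[
p=\begin{pmatrix}s\one_N&\psi^*\\ \psi&x\end{pmatrix},\qquad
s\in\R,\quad\psi\in\C^{2\times N},\quad x=x^*\in\C^{2\times2},
\]
and let $\Omega_N$ consist of the positive definite ones. Thus $p\in\Omega_N$
if and only if
\[
s>0\quad\text{and}\quad\xi=x-\psi\psi^*/s\in\D(2).
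\]
The connected group $P_N$ of matrices
\[
h=\begin{pmatrix}\rho u&0\\ b&g\end{pmatrix},\qquad
\rho>0,\quad u\in\U(N),\quad b\in\C^{2\times N},\quad g\in\GL(\C^2),
\]
acts by $p\mapsto hph^*$, that is
\begin{equation}\label{act}
s\mapsto\rho^2s,\qquad\psi\mapsto\rho(sb+g\psi)u^*,\qquad
\xi\mapsto g\xi g^*.
\end{equation}
The action on $\Omega_N$ is transitive, since
\begin{equation}\label{root}
p=k(p)k(p)^*\quad\text{with}\quad
k(p)=\begin{pmatrix}\sqrt s\,\one_N&0\\ \psi/\sqrt s&\sqrt\xi\end{pmatrix}.
\end{equation}
The unit matrix is fixed by $\U(N)\times\U(2)$. By (\ref{act}), only the
scalar phases act trivially. It is shown in Section 3.3 that there are no
further connected automorphisms, so the external and internal groups are
\begin{equation}\label{groups}
G_N=P_N/\U(1),\qquad U_N=[\U(N)\times\U(2)]/\U(1).
\end{equation}
$U_N$ contains $\SU(N)$ as a normal subgroup.

The dual cone $\Omega_N^*$ has the same two groups, because every causal cone
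has an equivariant bijection onto its dual \cite[Ch.~I]{FK}. The two cones are
not linearly isomorphic. Indeed, the form $s$ spans an invariant line in the
dual space, whereas $Z$ has no invariant line. Such a line would be fixed
pointwise by $\SL(\C^2)$, forcing $x=0$ and $\psi=0$, and the remaining
$s$-axis is moved by $b$.

\section{The Internal Operations of a Causal Cone}

The structure in this section goes back to Vinberg \cite{V63,V65}; see also
Dorfmeister \cite{Do}. The parts needed are derived from the following four
results.

\medskip\noindent
(A) {\it Matrix form} (\cite[Theorem D, Proposition 3.2]{Is}; see
\cite[Section 3.1]{GIK}). Every causal cone is isomorphic to one of the
following kind. There are spaces $Z_{ij}$ of real $\nu_i\times\nu_j$-matrices,
$r\ge i>j\ge1$, with
\[
Z_{ij}Z_{jk}\subset Z_{ik},\quad Z_{ik}Z_{jk}^T\subset Z_{ij}\quad(i>j>k),
\qquad vv^T=|v|^2\one\quad(v\in Z_{ij}).
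\]
$Z$ consists of the symmetric block matrices with scalar diagonal blocks and
lower blocks in the $Z_{ij}$, and $\Omega$ of the positive definite ones. The
lower triangular matrices $t$ with positive scalar diagonal blocks and lower
blocks in the $Z_{ij}$ act transitively by $p\mapsto tpt^T$.

\medskip\noindent
(B) {\it Equal multiplicities} (\cite{V65}, with the classification in
\cite[Ch.~V]{FK}). If $r\ge2$ and all $Z_{ij}$ have the same dimension $d>0$,
the cone is one of the irreducible symmetric cones:
\[
\begin{array}{|c|c|c|c|}\hline
r&d&\text{cone}&\text{internal group}\\ \hline\hline
2&\text{any}&\text{light cone in }\R^{d+2}&\SO(d+1)\\
\ge3&1,2,4&\text{positive matrices over }\R,\C,\mathbb H&
\text{adjoint group of }\so(r),\su(r),\mathfrak{sp}(r)\\
3&8&\text{positive matrices over }\mathbb O&F_4\\ \hline
\end{array}
\]

\medskip\noindent
(C) {\it Hurwitz-Radon} \cite{Sh}. A bilinear map $\R^d\times\R^c\to\R^c$,
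$c>0$, with $|vw|=|v||w|$ requires $c\ge d$. For $d=5$ it requires $c\ge8$.

\medskip\noindent
(D) {\it Small representations} \cite{Sl}. For $N\ge3$, the nontrivial
irreducible $\SU(N)$-representations of dimension below $2N$ are the defining
one, its conjugate and, for $N=4$, the vector representation of $\SO(6)$. The
non-selfconjugate irreducible representations of compact simple Lie algebras
of dimension at most 8 are, up to conjugation, the defining ones of $\su(N)$,
$3\le N\le8$, and the sextet of $\su(3)$.

\medskip
In the form (A), let $e_i$ be the diagonal block units and $e=\sum e_i$ the
base point. Identify $Z_{ij}=Z_{ji}$ with the subspace of $Z$ formed by the
matrices $\hat v=v+v^T$, and put $n_{ij}=n_{ji}=\dim Z_{ij}$. Then
\[
\dim\Omega=r+\sum_{i>j}n_{ij},\qquad
|vw|=|v||w|\quad\text{for }v\in Z_{ij},\ w\in Z_{jk},\ i>j>k.
\]
The Lie algebras of $G$ and $U$ are denoted by $\fg$ and $\fu$.

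\subsection{Weights}

The algebra $\fg$ contains the operators
\[
A_ip=e_ip+pe_i,\qquad X_vp=vp+pv^T\quad(v\in Z_{ij},\ i>j).
\]
The $A_i$ span an abelian algebra $\fa$, with dual basis $\eps_i$. The weight
spaces of $\fa$ in $Z$ are $\R e_i$ with weight $2\eps_i$ and $Z_{ij}$ with
weight $\eps_i+\eps_j$. All these weights have nonnegative coefficients. Let
$\fg_0$ and $\fg_{ij}$ be the subspaces of $\fg$ of weight $0$ and
$\eps_i-\eps_j$, and let $\fm$ be the subalgebra annihilating every $e_k$.

\stmt{(I)}{One has $\fg=\fg_0\oplus\bigoplus_{i\ne j}\fg_{ij}$. An element
$X\in\fg_{ij}$ annihilates $e_k$ for $k\ne j$, and $X\mapsto Xe_j$ embeds
$\fg_{ij}$ in $Z_{ij}$. For $i>j$, $\fg_{ij}$ consists of the $X_v$. The
algebra $\fg_0=\fa\oplus\fm$ is the stabilizer of all lines $\R e_k$, and}
\[
\fu=\fm\oplus\bigoplus_{i>j}\fu_{ij},\qquad
\fu_{ij}=\fu\cap(\fg_{ij}\oplus\fg_{ji}),\qquad\dim\fu_{ij}=\dim\fg_{ji}.
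\]

\noindent{\it Proof.} An element $X\ne0$ of nonzero weight $\alpha$ is
nilpotent, so it is not in the compact algebra $\fu$. Hence $Xe_j\ne0$ for
some $j$, and $\alpha=\eps_i+\eps_l-2\eps_j$ for some $i,l$. The curve
$\exp(\tau X)e_j$ stays in $\overline\Omega$, which contains no line, so
$X^2e_j\ne0$. Then $2\eps_i+2\eps_l-2\eps_j$ is a weight of $Z$. This forces
$j\in\{i,l\}$, say $j=l$. For $k\ne j$, $\alpha+2\eps_k$ has a negative
coefficient, so $Xe_k=0$. This gives the embedding. It is onto for $i>j$,
since $X_ve_j=\hat v$.

Elements of $\fg_0$ preserve the lines $\R e_k$, and subtracting an element of
$\fa$ brings them into $\fm$. Conversely, a nonzero $\fg_{ij}$-component gives
$Xe_j$ a nonzero $Z_{ij}$-component. Finally, $\fg_0e$ is diagonal and
$(\fg_{ij}\oplus\fg_{ji})e\subset Z_{ij}$, so the condition $Xe=0$ splits as
stated. For each $Y\in\fg_{ji}$ there is exactly one $v$ with $X_ve=Ye$.\done

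\subsection{Equivalent Indices}

Write $i\sim j$ if $i=j$, or if both $\fg_{ij}$ and $\fg_{ji}$ are nonzero.
By (I), $\fu_{ij}=0$ unless $i\sim j$.

\stmt{(II)}{The relation $\sim$ is an equivalence. For $i\sim j$, $i>j$, one
has $\dim\fu_{ij}=n_{ij}$ and $n_{ik}=n_{jk}$ for all $k\ne i,j$. If moreover
$i>k>j$ and $n_{ik}>0$, then $k\sim j$.}

\noindent{\it Proof.} Choose $Y\in\fg_{ji}$ with $Ye_i=\hat v$, $|v|=1$. By
the weights, $Y\hat v=\kappa e_j$, and $Y$ preserves
$\R e_i\oplus Z_{ij}\oplus\R e_j$. This space meets $\overline\Omega$ in the
light cone $p_i,p_j\ge0$, $p_ip_j\ge|p_{ij}|^2$. The curve
\[
\exp(\tau Y)e_i=e_i+\tau\hat v+\tfrac12\kappa\tau^2e_j
\]
stays on its boundary, so $\kappa=2$. Since $X_v\hat v=2e_i$, the element
$R=X_v-Y\in\fu$ satisfies
\[
R(e_j-e_i)=2\hat v,\qquad R\hat v=-2(e_j-e_i),\qquad R(e_i+e_j)=0 .
\]
Thus $\exp(\pi R/2)$ exchanges $e_i$ with $e_j$ and fixes the other $e_k$. By
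(I) it normalizes $\fg_0$. It also normalizes $\fa$, which consists of the
elements of $\fg_0$ with real spectrum. It therefore permutes the weight
spaces of $Z$ and of $\fg$ by the transposition of $i$ and $j$.

This gives transitivity of $\sim$, the equality $n_{ik}=n_{jk}$, and
$\dim\fg_{ji}=\dim\fg_{ij}=n_{ij}$. In the last assertion $\fg_{ik}$ and
$\fg_{kj}$ are nonzero by (I), and the transposition takes $\fg_{ik}$ to
$\fg_{jk}$.\done

For an equivalence class $I$, the blocks with both indices in $I$ span a space
$Z_I$ containing a causal cone $\Omega_I$. By (II) its multiplicities are all
equal to one number $d$. Hence it is a half-line or one of the cones in (B).
Let $\fu_I$ be its internal algebra.

\stmt{(III)}{The algebra $\fu$ preserves $Z_I$ and restricts into $\fu_I$. If
$\fu_I$ is simple, the restriction is onto.}

\noindent{\it Proof.} By the weights, $\fm$ and the $\fu_{ij}$ with $i,j\in I$
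preserve $Z_I$, and the other $\fu_{kl}$ annihilate it. All of them annihilate
$\sum_{i\in I}e_i$. For $i,j\in I$ the restriction is injective on $\fu_{ij}$,
which has the maximal possible dimension $d$. So the image contains all the
summands $\fu_{ij}$ in the decomposition (I) of $\fu_I$. These summands are
normalized by the remaining summand $\fm$ of that decomposition, so they
generate a nonzero ideal of $\fu_I$.\done

\subsection{Operations Preserving the Multiplication}

\stmt{(IV)}{The Euclidean spaces $Z_{ij}$ and the products
$Z_{ij}\times Z_{jk}\to Z_{ik}$ determine the cone. Every family of orthogonal
maps $f_{ij}$ with $f_{ik}(vw)=f_{ij}(v)f_{jk}(w)$, extended by the identity
on the diagonal, is an automorphism. Every element of $\exp\fm$ is such a
family.}

\noindent{\it Proof.} $\Omega$ consists of the matrices $tt^T$, with blocks
\[
t_i^2+\sum_{k<i}|t_{ik}|^2,\qquad t_jt_{ij}+\sum_{k<j}t_{ik}t_{jk}^T\quad(i>j).
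\]
The last product is fixed by
$\langle t_{ik}t_{jk}^T,v\rangle=\langle t_{ik},vt_{jk}\rangle$ for
$v\in Z_{ij}$. This proves the first two assertions. An element $f\in\exp\fm$
commutes with $\fa$ and fixes the $e_k$, so $fX_vf^{-1}=X_{fv}$ by (I). Now
apply $f$ to $X_v\hat v=2|v|^2e_i$ and to $X_v\hat w=\widehat{vw}$,
$w\in Z_{jk}$.\done

This completes the determination of the groups (\ref{groups}). Written with
real matrices, $\Omega_N$ has the form (A) with $r=3$, $Z_{32}=\C$ and
$Z_{21}=Z_{31}=\C^N$. The product is scalar multiplication. As $2N\ne2$, the
index 1 is equivalent to neither 2 nor 3, by (II). Hence
$\dim\fu\le2+\dim\fm$. By (IV), an element of $\fm$ is a triple of skew maps
with
\[
F_{31}(vw)=F_{32}(v)w+vF_{21}(w),\qquad F_{32}=i\theta .
\]
Taking $v=1$ gives $F_{31}=F_{21}+i\theta$. Taking $v=i$ then shows that
$F_{21}$ is complex linear. So $\dim\fu\le N^2+3=\dim U_N$. The connected
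transitive group $G_N$ therefore has the dimension of the external group and
coincides with it.

\section{The Minimal Cones}

The minimality theorem follows from a sharp bound which holds for any number
of colors.

\stmt{Color bound.}{Let the internal group of a causal cone $\Omega$ have a
normal subgroup $H\cong\SU(N)$, $N\ge3$. Then $\dim\Omega\ge4N+5$, with
equality if and only if $\Omega\cong\Omega_N$ or $\Omega\cong\Omega_N^*$.}

For the proof assume $\dim\Omega\le4N+5$, and let $\fh$ be the Lie algebra of
$H$.

\subsection{Color Acts Trivially on the Symmetric Blocks}

Suppose that $\fh$ acts nontrivially on some $Z_I$. Then $\dim\fu_I\ge8$. The
only nonsimple algebras in (B) are $\so(2)$ and $\so(4)$, so $\fu_I$ is
simple. By (III) the image of $\fh$ is an ideal, whence $\fu_I\cong\su(N)$.
This leaves
\[
(|I|,d)=(N,2),\qquad\text{or, for }N=4,\quad(|I|,d)=(2,5),\ (6,1).
\]

First let $n_{ik}=0$ for all $i\in I$, $k\notin I$. Then $\Omega_I$ is a
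direct factor of $\Omega$, and by the weights $\fu$ preserves the
complementary factor too. So $\fu_I$ is itself an ideal of $\fu$. It does not
commute with $\fh$ and therefore equals $\fh$. But the internal group of
$\Omega_I$ is an adjoint group or $\SO(6)$, and not $\SU(N)$.

Hence there is $k\notin I$ with $n_{ik}=c>0$, the same for all $i\in I$. By
(II), $k$ lies above all of $I$ or below all of $I$. Multiplication by an
off-diagonal block of $Z_I$ is then a norm preserving product
$\R^d\times\R^c\to\R^c$. Counting the blocks of $I\cup\{k\}$ with (C) gives
\[
\begin{array}{|c||c|c|c|}\hline
(|I|,d)&(N,2)&(2,5)&(6,1)\\ \hline
\dim\Omega\ge&N^2+Nc+1,\ \ c\ge2&7+16+1&21+6+1\\ \hline
\end{array}
\]
The last two numbers exceed $4\cdot4+5=21$. The first is at most $4N+5$ only
for $N=3$, $c=2$. In that case all multiplicities on $I\cup\{k\}$ equal 2, and
by (B) these blocks form the 16-dimensional cone of positive complex
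$4\times4$-matrices. At most one dimension is left, so $\Omega$ is this cone
or its product with a half-line. Both have $\fu=\su(4)$, which has no ideal
$\su(3)$.

Thus $\fh$ annihilates every $Z_I$. In particular $\fh\subset\fm$, and by (IV)
$H$ acts orthogonally on each $Z_{ij}$ and preserves the products.

\subsection{Color Requires a Complex Multiplication}

Normality of $H$ is now used in the following form.

\stmt{$(*)$}{Let $E\cong\R^n$, $n\ge2N$, be an $H$-invariant subspace of some
$Z_{ij}$ on which $H$ acts nontrivially. Then no subgroup of $U$ preserves $E$
and induces all of $\SO(E)$.}

\noindent Otherwise the image of $\fh$ would be a nonzero ideal in the simple
algebra $\so(n)$, whose dimension is at least $N(2N-1)>N^2-1$.

Put $C=H$ for $N\ne4$, and $C=\{\pm\one_4\}\subset H$ for $N=4$. Let
$Z_{ij}^+$ be the orthogonal complement of the $C$-fixed vectors in $Z_{ij}$.
It is $H$-invariant. By (D) it is zero or has dimension at least $2N$, since
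the defining representation occurs in a real space only together with its
conjugate. As $H$ acts faithfully on $Z$, some $Z_{lm}^+$ is nonzero.

Suppose that, whenever $i>j>k$ and $n_{ij},n_{jk}>0$, both $Z_{ij}^+$ and
$Z_{jk}^+$ vanish. Then the factors and values of all nonzero products are
fixed by $C$. The group $\SO(Z_{lm}^+)$, extended by the identity, preserves
all products. By (IV) it lies in $U$, contradicting $(*)$.

So there are $i>j>k$ with $Z_{ij},Z_{jk}\ne0$ and with $C$ acting nontrivially
on at least one of them. Let $n_-\le n_+$ be their dimensions. Then
$n_+\ge2N$, and $n_{ik}\ge n_+$ because the product preserves norms. Hence
\[
4N+5\ \ge\ \dim\Omega\ \ge\ 3+n_-+n_++n_{ik}\ \ge\ 3+n_-+2n_+ .
\]
It follows that $n_+=2N$ and $n_-\in\{1,2\}$. The larger factor, to be called
$E$, is the one on which $C$ acts nontrivially.

Let $n_-=1$. At most one dimension is unaccounted for. It lies in $Z_{ik}$, or
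it is a fourth diagonal block with no off-diagonal partners. In either case
there are no other products. Multiplication with a unit vector of the smaller
factor embeds $E$ isometrically in $Z_{ik}$. The group $\SO(E)$, acting on
both copies of $E$ and trivially elsewhere, preserves the product. This again
contradicts $(*)$.

Therefore $n_-=2$, $r=3$, $n_{31}=2N$ and $\dim\Omega=4N+5$. Multiplication
with an orthonormal basis of the smaller factor gives two isometries
$L_1,L_2:E\to Z_{31}$. The map $J=L_1^{-1}L_2$ is orthogonal. It is also skew,
because
\[
|(\alpha+\beta J)w|^2=(\alpha^2+\beta^2)|w|^2\qquad(\alpha,\beta\in\R).
\]
So $J^2=-1$, and the product is the scalar multiplication of $\C$ on $\C^N$.
The only choice left is whether $\C$ is $Z_{32}$ or $Z_{21}$. By (IV) there
are at most two cones. Section 2 provides two nonisomorphic ones, $\Omega_N$
and $\Omega_N^*$. This proves the color bound.\done

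\subsection{Complex Charges Require Three Colors}

Let $\Omega$ have complex charges and dimension at most 17. A
non-selfconjugate irreducible representation of $[U,U]$ occurs in $Z\otimes\C$
together with its conjugate, so its dimension is at most 8. It is a tensor
product of representations of the simple factors, and at least one of these is
not selfconjugate. By (D) that one is a defining representation of $\su(N)$,
$N\ge3$, or the sextet of $\su(3)$, up to conjugation. All of them are
faithful on $\SU(N)$. Hence $U$ has a normal subgroup $\SU(N)$. The color
bound gives $4N+5\le17$, so $N=3$ and $\Omega$ is $\Omega_3$ or $\Omega_3^*$.
Conversely, both cones have complex charges, carried by $\psi$.\done

Their internal group and the projection onto $\D(2)$ are identified in the
next section, which completes the proof of the minimality theorem.

The assumptions cannot simply be dropped. An abelian complex charge occurs
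already for the 3-dimensional light cone. A non-normal $\SU(3)\subset\SO(6)$
occurs for the 7-dimensional one. Outside the class of cones,
$\R\times\SU(1,3)/\U(3)$ is a 7-dimensional homogeneous spacetime with
fixgroup $\U(3)$. On the other hand, (B) shows that no symmetric cone of any
dimension has internal group $\U(2\times3)$. This is why the cones of
Euclidean Jordan algebras yield that group only with additional data.

\section{The Operational Triunit with Color}

For $N=3$ the character $h\mapsto\det u\,|\det g|/\det g$ of $P_3$ takes the
value $\lambda$ on the scalar phase $\lambda\one_5$. Its kernel is therefore
isomorphic to $P_3/\U(1)$, and from now on
\[
G_3=\Big\{h\in P_3\ \Big|\ \det u=\frac{\det g}{|\det g|}\Big\},\qquad
U_3=\{{\rm diag}(u,a)\in\U(3)\times\U(2)\mid\det u=\det a\}.
\]
The homomorphism
\[
\U(1)\times\SU(2)\times\SU(3)\longrightarrow U_3,\qquad
(\lambda,a,u)\longmapsto{\rm diag}(\lambda^{-2}u,\lambda^{-3}a),
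\]
is onto, with kernel
$\{(\lambda,\lambda^3\one_2,\lambda^2\one_3)\mid\lambda^6=1\}$. Thus
$U_3\cong\U(2\times3)$. In particular, minimality selects the quotient by
$\mathbb Z_6$ among the four global forms usually considered.

Let $(m,n)_y$ denote the representation with isospin multiplicity $m$, color
multiplicity $n$ and hypercharge $y$, on which $\lambda$ acts as
$\lambda^{6y}$. The 17 translations decompose as
\[
s:\ (1,1)_0,\qquad x:\ (1,1)_0\oplus(3,1)_0,\qquad\psi^*:\ (2,3)_{1/6}.
\]
The twelve colored directions have the internal quantum numbers of the
left-handed quark doublet. The relation $x=\psi\psi^*/s$ for $\xi=0$, with
three spinors mixed by $\U(3)$, is familiar from the three-twistor description
of a massive momentum \cite{Hu}.

Minkowski space is distinguished without any choice. The vectors fixed by the
unipotent subgroup with parameter $b$ are exactly those with $s=0$, $\psi=0$.
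They form a 4-dimensional space on which $G_3$ acts irreducibly by
$x\mapsto gxg^*$. A unipotent group fixes a nonzero vector in every nonzero
invariant subspace, so this is the unique minimal invariant subspace of $Z$.
It meets $\overline{\Omega}_3$ in the closed future light cone.

By (\ref{act}), $p\mapsto\xi$ maps $\Omega_3$ equivariantly onto $\D(2)$. Up
to a positive factor it is the only such map, because the points of $\D(2)$
fixed by $U_3$ are the multiples of $\one_2$. The equivariant bijection
$\Omega_3^*\cong\Omega_3$ gives the projection for the dual cone. The
homomorphism $h\mapsto g$ maps $G_3$ onto $\GL(\C^2)$, and it maps $U_3$ onto
$\U(2)$ with kernel $\SU(3)$. So Saller's triunit of internal operations,
spacetime and external operations is a quotient:
\[
\big(\U(2\times3),\ \Omega_3,\ G_3\big)\ \longrightarrow\
\big(\U(2),\ \D(2),\ \GL(\C^2)\big).
\]
Color acts only along the 13-dimensional fibres, with coordinates $(s,\psi)$.

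Even the linearity of the external operations follows from the causal order
$p'-p\in\overline\Omega_3$. By Alexandrov's theorem \cite{Al} (see
\cite[Theorem 1.1]{LGI}), every order automorphism of $Z$ is affine unless the
closed cone has a half-line as a direct factor. There can be only finitely
many such half-lines, so each would span a $G_3$-invariant line, and Section 2
shows that there is none. Hence $Z\rtimes G_3$ is the unit component of the
group of all causal automorphisms.

The internal group also appears in Wigner's induction. The momenta in
$\Omega_3^*$ form one orbit, with little group $U_3$. By Mackey's theorem
\cite[Ch.~6]{Fo}, the irreducible unitary representations of $Z\rtimes G_3$
whose momentum measure is carried by this orbit correspond one-to-one to the
irreducible representations of the standard model group.

\section{Fields as Transmutators on the Minimal Cone}

Let $T$ be a finite dimensional representation of $G_3$. Its complete
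transmutator in the sense of \cite{S01}, written here for the cosets $hU_3$,
is $\Psi_T(p)=T(k(p))^{-1}$, with $k(p)\in G_3$ from (\ref{root}). Since
$k(hph^*)$ and $hk(p)$ both take $\one_5$ to $hph^*$, it transforms externally
on one side and internally on the other:
\[
\Psi_T(hph^*)=T(w)\,\Psi_T(p)\,T(h)^{-1},\qquad
w=k(hph^*)^{-1}h\,k(p)\in U_3 .
\]

\subsection{The Fundamental Transmutator}

The defining representation $F=\C^5$ has internal content
$(1,3)_{-1/3}\oplus(2,1)_{-1/2}$ and transmutator
\[
\Psi_F(p)=\begin{pmatrix}s^{-1/2}\one_3&0\\
-s^{-1}\xi^{-1/2}\psi&\xi^{-1/2}\end{pmatrix}.
\]
On the invariant Weyl spinor subspace $\C^2$ it reduces to $\xi^{-1/2}$, which
depends on spacetime only. This is Saller's fundamental isospinor-spinor dyad
for the lepton doublet. The remaining entries bring in the color triplet.

\subsection{One Generation as a Complete Transmutator}

On $G_3$ one has $\det h=\rho^3(\det g)^2/|\det g|$. The determinant thus has
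a unique square root among the characters,
\[
\sigma(h)=\rho^{3/2}\det g/|\det g|^{1/2},
\]
with hypercharge $-1$. Consider the 16-dimensional representation
$S=\sigma^{-1}\otimes\bigwedge^{\rm even}F$. Adding the hypercharges of the
factors gives its internal content:
\[
\begin{array}{|c||c|c|}\hline
\text{degree}&\text{internal content}&\text{left-handed fields}\\ \hline\hline
0&(1,1)_1&e^c\\
2&(1,\bar3)_{1/3}\oplus(2,3)_{1/6}\oplus(1,1)_0&d^c,\ Q,\ \nu^c\\
4&(2,1)_{-1/2}\oplus(1,\bar3)_{-2/3}&L,\ u^c\\ \hline
\end{array}
\]
So $\Psi_S$ carries the internal quantum numbers of exactly one generation,
with a sterile neutrino. The use of the exterior algebra is standard
\cite{BH}, and the grouping is that of flipped $\SU(5)$ \cite{Ba}. Here that
grouping is dictated by the cone, whose nilpotent generators have hypercharge
$\pm1/6$.

The action on the cone fixes $F$ only up to a phase character. On $U_3$ this
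is the freedom to multiply $F$ by $(\det u)^n$, $n\in\mathbb Z$. The
determinant then has a square root only for even $n$, and the two nonabelian
singlets in $S$ get the hypercharges $1+5n/2$ and $n/2$. Thus $n=0$ is the
only choice for which $S$ contains an internally invariant vector.

The minimality theorem concerns symmetries, and the smallest dimension is a
selection rule for which no dynamical reason is given. As in \cite{S01},
isospin is the rotation subgroup of $\SL(\C^2)$. On the external side of
$\Psi_S$ the isodoublets are therefore Weyl spinors and the isosinglets are
Lorentz scalars, and the quarks keep a color index. The spinor character of
the isosinglet fermions, the number of generations and the dynamics of the 13
fibre coordinates are not derived here.

\begin{thebibliography}{99}\small
\bibitem{S01} H. Saller, Spacetime as the manifold of the internal symmetry
orbits in the external symmetries, hep-th/0103043.
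\bibitem{S98} H. Saller, The external-internal group quotient structure for
the standard model in analogy to general relativity, hep-th/9805052.
\bibitem{S03} H. Saller, Harmonic analysis of spacetime with hypercharge and
isospin, hep-th/0312084.
\bibitem{FK} J. Faraut, A. Kor\'anyi, {\it Analysis on Symmetric Cones},
Oxford (1994).
\bibitem{TDV} I. Todorov, M. Dubois-Violette, Int. J. Mod. Phys. A 33 (2018)
1850118.
\bibitem{Kr} K. Krasnov, J. Math. Phys. 62 (2021) 021703.
\bibitem{BS} J. C. Baez, P. Schwahn, The standard model gauge group from the
exceptional Jordan algebra, arXiv:2606.15235.
\bibitem{Bo} L. Boyle, The standard model, the exceptional Jordan algebra, and
triality, arXiv:2006.16265.
\bibitem{BBB} J. C. Baez, E. Bokor, L. Boyle, Jordan pair quantum theory and
the standard model, arXiv:2607.10833.
\bibitem{Qu} G. M. Quinta, An exceptional parallel between internal and
spacetime symmetries, arXiv:2611.35021.
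\bibitem{AC} D. V. Alekseevsky, V. Cort\'es, Special Vinberg cones, Transform.
Groups 26 (2021) 377.
\bibitem{dWVP} B. de Wit, A. Van Proeyen, Commun. Math. Phys. 149 (1992) 307;
Isometries of special manifolds, hep-th/9505097.
\bibitem{V63} E. B. Vinberg, The theory of convex homogeneous cones, Trans.
Moscow Math. Soc. 12 (1963) 340.
\bibitem{V65} E. B. Vinberg, The structure of the group of automorphisms of a
homogeneous convex cone, Trans. Moscow Math. Soc. 13 (1965) 63.
\bibitem{Do} J. Dorfmeister, Trans. Amer. Math. Soc. 255 (1979) 61.
\bibitem{Is} H. Ishi, Differential Geom. Appl. 24 (2006) 588.
\bibitem{GIK} P. Graczyk, H. Ishi, B. Ko{\l}odziejek, Wishart laws and
variance function on homogeneous cones, arXiv:1802.02352.
\bibitem{Sh} D. B. Shapiro, {\it Compositions of Quadratic Forms}, de Gruyter
(2000).
\bibitem{Sl} R. Slansky, Phys. Rep. 79 (1981) 1.
\bibitem{Hu} L. P. Hughston, {\it Twistors and Particles}, Springer (1979).
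\bibitem{Al} A. D. Alexandrov, A contribution to chronogeometry, Canad. J.
Math. 19 (1967) 1119.
\bibitem{LGI} B. Lemmens, O. van Gaans, H. van Imhoff, On the linearity of
order-isomorphisms, arXiv:1904.06393.
\bibitem{Fo} G. B. Folland, {\it A Course in Abstract Harmonic Analysis}, CRC
Press (1995).
\bibitem{BH} J. C. Baez, J. Huerta, Bull. Amer. Math. Soc. 47 (2010) 483.
\bibitem{Ba} S. M. Barr, Phys. Lett. B 112 (1982) 219.
\end{thebibliography}
\end{document}
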